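\documentclass[preprint,3p,11pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{note}{Note}

\DeclareMathOperator\poi{Poiss}
\DeclareMathOperator\tv{TV}
\DeclareMathOperator\He{He}
\newcommand\bbn{\mathbb{N}}
\newcommand\call{\mathcal{L}}

\begin{document}

\begin{frontmatter}

\title{Sharp rates of Poisson approximation for wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a permutation group. Diaconis and Tung showed that the counts of cycles of length at most $b$ in a random element of $\Gamma^n\rtimes S_n$ are within $2b/n$ of a compound Poisson vector in total variation. We find the true rate of decay and its dependence on $\Gamma$. Upper and lower bounds with absolute constants, valid for all groups, show that the rate is governed by the shortest cycle of a random element of $\Gamma$. For a fixed group we also find the exponential constant. It equals a spectral radius for $b$ well below $\sqrt{n\log n}$, and twice the proportion of elements with a fixed point for $b$ well above $\sqrt{n\log n}$.
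\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

The short cycles of a random permutation are very nearly Poisson. Let $a_i(\sigma)$ be the number of $i$-cycles of $\sigma$. For $\sigma$ uniform in $S_n$, these counts converge to independent $\poi(1/i)$ variates \cite{gonch}. Arratia and Tavar\'e \cite{AT} showed that the approximation to the first $b$ counts holds in total variation exactly when $b=o(n)$, with an error that is superexponentially small in $n/b$.

Diaconis and Tung \cite{DT} found the corresponding limit for wreath products. Let $\Gamma\subseteq S_k$ be a group, so that $\Gamma^n\rtimes S_n$ acts on $n$ blocks of $k$ points. Let $P_\Gamma(\lambda)$ be the proportion of elements of $\Gamma$ of cycle type $\lambda$, and put
\[
A_i=\sum_{jl=i}\ \sum_{\lambda\vdash k}a_j(\lambda)Z_{l,\lambda},\qquad Z_{l,\lambda}\sim\poi\bigl(P_\Gamma(\lambda)/l\bigr)\text{ independent}.
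\]
Write $\mu_n$ for the law of $\{a_i(\sigma)\}_{i=1}^b$ with $\sigma$ uniform in $\Gamma^n\rtimes S_n$, and $\nu$ for the law of $\{A_i\}_{i=1}^b$. The quantitative form of their main theorem is
\begin{equation}\label{DT}
d_n:=\|\mu_n-\nu\|_{\tv}\le 2b/n .
\end{equation}

This paper asks how small $d_n$ really is, and which features of $\Gamma$ decide the answer. Throughout,
\[
u=n/b,\qquad X=n\,(1-u^{-1/b}).
\]
Thus $X\sim n$ for fixed $b$, while $X\sim u\log u$ if $b<n$ and $b/\log n\to\infty$. Two examples show what the general theorems give.

\begin{exam}[$S_4^n\rtimes S_n$]
Here the rate changes when $b$ passes $\sqrt{n\log n}$.
\begin{thm}\label{thm1}
Let $\Gamma=S_4$ and $u\to\infty$. Then
\[
d_n=\Bigl(\frac{e\kappa+o(1)}{X}\Bigr)^{u},\qquad
\kappa=\begin{cases}
\frac1{24}\max_{|z|=1}|z^4+6z^2+8z-15|\approx0.95,& b/\sqrt{n\log n}\to0,\\[3pt]
5/4,& b/\sqrt{n\log n}\to\infty.
\end{cases}
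\]
\end{thm}
\end{exam}

\begin{exam}[$C_k^n\rtimes S_n$]
When the blocks grow, the approximation may hold far beyond $b=n$. Let $\phi$ be Euler's function.
\begin{thm}\label{thm2}
Let $\Gamma=C_k$, and let $k$ and $b$ vary arbitrarily as $n\to\infty$. Then $d_n\to0$ if and only if
\[
\frac1k\sum_{m\mid k}\phi(m)\log\Bigl(1+\frac b{mn}\Bigr)\longrightarrow0 .
\]
For prime $k$ this says exactly that $b=o(kn)$.
\end{thm}
\end{exam}

In general, a cycle of $l$ blocks produces a cycle of length at most $b$ with a probability $\theta_l$ determined by $\Gamma$. If $\sum_l\theta_lr^l=n$, the rate of convergence is $r^{-(1+o(1))n}$, in a sense that is uniform in the group and is made precise in Theorem~\ref{thmB}.

Section~\ref{sec2} collects the cycle index identities, earlier bounds, and one fact from potential theory. The general theorems are stated in Section~\ref{sec3}, where the two examples are deduced. The upper bound is proved in Section~\ref{sec4} and the lower bound in Section~\ref{sec5}. Section~\ref{sec6} finds the exponential constant for a fixed group, and also for $S_k$ with $k$ growing.

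\section{Background}\label{sec2}

This section reviews generating functions (Section~\ref{sec21}), what was known about the error (Section~\ref{sec22}), and the two-constants theorem (Section~\ref{sec23}).

\subsection{Cycle indices}\label{sec21}

The cycle type of $\sigma$ can be sampled in two steps \cite[Section 4]{DT}. Choose a uniform permutation of the $n$ blocks, and attach to each of its cycles an independent uniform $\gamma\in\Gamma$. An $l$-cycle carrying $\gamma$ contributes $a_j(\gamma)$ cycles of length $lj$, for each $j$. The limit $\nu$ arises in the same way from independent $\poi(1/l)$ numbers of $l$-cycles.

Let $\bbn=\{0,1,\dots\}$. We identify a signed measure on $\bbn^b$ with its generating function in $x_1,\dots,x_b$, and write $\|\cdot\|$ for the sum of the absolute values of the coefficients. This norm is submultiplicative, and $2d_n=\|\mu_n-\nu\|$. With $\gamma$ uniform in $\Gamma$, set
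\[
\pi_l=E\prod_{j\le b/l}x_{lj}^{a_j(\gamma)},\qquad
D(t)=\sum_{j\ge0}D_jt^j=\exp\Bigl\{\sum_{l=1}^b\frac{t^l}{l}(\pi_l-1)\Bigr\}.
\]
P\'olya's formula for wreath products, as used in \cite[Section 3]{DT}, gives
\begin{equation}\label{gf}
\sum_{n\ge0}\mu_nt^n=\frac{D(t)}{1-t},\qquad \nu=D(1),\qquad\text{hence}\qquad \nu-\mu_n=\sum_{j>n}D_j .
\end{equation}
These identities hold for any law of the attached cycle counts, whether or not it comes from a group.

\begin{exam}\label{exfix}
Let $b=1$ and $f(x)=Ex^{a_1(\gamma)}$. Then $D_j=(f-1)^j/j!$. Since $\|f-1\|\le2$, the first term of the tail dominates:
\[
d_n=\frac{\|(f-1)^{n+1}\|}{2\,(n+1)!}\,\bigl(1+O(1/n)\bigr).
\]
For the trivial group the norm is $2^{n+1}$, which gives the classical rate discussed in \cite{DM}. For other groups there can be exponential cancellation inside $(f-1)^{n+1}$.
\end{exam}

\subsection{Earlier bounds}\label{sec22}

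Much is known for $k=1$. Arratia and Tavar\'e \cite{AT} give an explicit bound of size $(2e/u)^ue^{O(\log(u+2))}$. Stark \cite{stark} found the limit of $d_n$ when $u$ converges. Manstavi\v cius and Petuchovas \cite{MP} give an asymptotic formula for $\sqrt{n\log n}\le b\le n$; it contains the case $k=1$ of Theorem~\ref{thmC}(iv) below. Petuchovas \cite[Chapter 4]{pet} also bounds $d_n$ in terms of the self-convolution of the density of permutations without long cycles. This is the closest antecedent of Theorem~\ref{thmA}.

Attaching group elements to cycles cannot increase total variation distance. So every upper bound for $k=1$ holds for every $\Gamma$, and superexponential decay in \eqref{DT} already follows from \cite{AT}. This argument does not see the group, and it gives no lower bound, because the cycles of the blocks cannot in general be recovered from the cycle counts of $\sigma$. These are the two points addressed here. For the long cycles and the order of $\sigma$, see Tung \cite{tung}.

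\subsection{The two-constants theorem}\label{sec23}

Let $U$ be a bounded plane domain whose boundary consists of finitely many disjoint circles and segments. Let $K$ be one of these, and let $z_*\in U$. The harmonic measure $\omega$ of $K$ from $z_*$ is positive. If $v$ is subharmonic near $\overline U$, with $v\le M$ on $\overline U$ and $v\le m$ on $K$, then
\begin{equation}\label{two}
v(z_*)\le\omega m+(1-\omega)M ;
\end{equation}
see \cite[Section 4.3]{ransford}. Bounding total variation from below by complex analysis of generating functions is a familiar device in statistics; see \cite{PSW,KMMP}.

\section{The General Theorems}\label{sec3}

The results come in two forms:
\begin{enumerate}
\item inequalities with absolute constants, valid for every group;
\item finer asymptotics when the group is fixed.
\end{enumerate}
The letter $C$ denotes absolute constants. Let $m(\gamma)$ be the length of the shortest cycle of a uniform $\gamma\in\Gamma$, and put
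\[
L=\lfloor b/m(\gamma)\rfloor,\qquad\theta_l=P(L\ge l),\qquad\tau=EL=\sum_{l=1}^b\theta_l\le b .
\]
Call a cycle of blocks \emph{visible} if it produces a cycle of length at most $b$. An $l$-cycle is visible with probability $\theta_l$. In the limit model, the number of blocks in visible cycles is
\[
T=\sum_{l=1}^b lV_l,\qquad V_l\sim\poi(\theta_l/l)\text{ independent}.
\]
Let $T'$ be an independent copy of $T$.

\begin{thm}\label{thmA}
For all $k,n,b$ and every $\Gamma\subseteq S_k$,
\begin{equation}\label{upper}
d_n\le C\,P(T+T'>n).
\end{equation}
In particular $d_n\le C(2e\tau/n)^{u}$ and $d_n\le C\,E\log(1+L/n)$.
\end{thm}

For $u\ge2$, let $r>1$ solve $\sum_l\theta_lr^l=n$. It exists because $\theta_1>0$ and $\tau<n$, and it satisfies $r^b\ge u$. Put $\bar d_n=\max_{n\le j\le n+b}d_j$, with $\Gamma$ and $b$ held fixed.

\begin{thm}\label{thmB}
For all $n\ge2b$, all $k$ and every $\Gamma\subseteq S_k$,
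\[
\Bigl|\log\frac1{\bar d_n}-n\log r\Bigr|\le C\Bigl(\frac{n\log r}{\log u}+\log\min(k,b)\Bigr).
\]
\end{thm}

Since $n\log r\ge u\log u$, this gives $\bar d_n=r^{-(1+o(1))n}$ whenever $u\to\infty$ and $\log\min(k,b)=o(u\log u)$. For $b\le n/\log n$ there is no condition on the group at all. One would like the same statement for $d_n$ itself, but it is false.

\begin{thm}\label{thmD}
Let $b=2$. For every $n\ge4$ there is an abelian permutation group $\Gamma$ with $d_n<r^{-2n}$.
\end{thm}

These groups depend on $n$. For a fixed group no maximum is needed, and more can be said. Put
\[
f(z)=Ez^{a_1(\gamma)},\qquad q=1-f(0),\qquad \rho=\max_{|z|=1}|f(z)-1| .
\]
Thus $q>0$ is the proportion of elements with a fixed point, and $q\le\rho\le\|f-1\|=2q$. Define $\kappa_n$ by
\[
d_n=(e\kappa_n/X)^{u}.
\]

\begin{thm}\label{thmC}
Fix $\Gamma\subseteq S_k$, and let $b$ vary as $n\to\infty$.
\begin{enumerate}
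\item[(i)] $d_n\to0$ if and only if $b=o(n)$.
\item[(ii)] If $b=o(n)$, then $\rho-o(1)\le\kappa_n\le2q+o(1)$.
\item[(iii)] If $b/\sqrt{n\log n}\to0$, then $\kappa_n\to\rho$.
\item[(iv)] If $b/\sqrt{n\log n}\to\infty$ and $b=o(n)$, then $\kappa_n\to2q$.
\end{enumerate}
\end{thm}

\begin{remarks}
\
\begin{enumerate}
\item We have $\rho=2q$ exactly when some $z$ satisfies $z^j=-1$ for every positive value $j$ of $a_1(\gamma)$. This happens when these values all have the same $2$-adic valuation. For such groups, which include $C_k$ and $S_3$, part (ii) gives the limit of $\kappa_n$ throughout $b=o(n)$. For all other groups there is a transition.
\item By (iv), the Poisson means $2\theta_l/l$ of $T+T'$ cannot be lowered to $c\,\theta_l/l$ with $c<2$ in \eqref{upper}, for any group. The argument of Section~\ref{sec62} would then give $\limsup\kappa_n\le cq$.
\item Two questions are left open. When $\rho<2q$ and $b$ is of exact order $\sqrt{n\log n}$, we have only the bounds (ii), which are within a factor $2$. We also do not know how far the term $\log\min(k,b)$ in Theorem~\ref{thmB} can be reduced. The constants $C$ have not been optimized.
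\end{enumerate}
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $S_4$, $f(z)=(9+8z+6z^2+z^4)/24$ and $q=5/8$. Apply Theorem~\ref{thmC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The displayed sum is within $1/n$ of $E\log(1+L/n)$, so the condition is sufficient by Theorem~\ref{thmA}. All cycles of an element of $C_k$ have the same length, so $\sum_{i\le b}iA_i$ has the law of $kT$. Since $\sum_iia_i(\sigma)=kn$, we get $d_n\ge P(T>n)$. If this tends to zero, then for each $\epsilon>0$ the mean of the Poisson variate $\sum_{l>\epsilon n}V_l$ tends to zero. Therefore
\[
E\log(1+L/n)\le\sum_l\frac{\theta_l}{\max(l,n)}\le\epsilon+o(1).
\]
For prime $k$, the sum lies between $\frac12\log(1+b/(kn))$ and $2b/(kn)$.
\end{proof}

\section{An Upper Bound for All Groups}\label{sec4}

This section proves Theorem~\ref{thmA}. Section~\ref{sec41} reduces it to an estimate for the chance that no cycle is visible. That estimate is proved in Section~\ref{sec42}.

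\subsection{Reduction to visible cycles}\label{sec41}

Put $\Theta(t)=\sum_l\theta_lt^l/l$ and $\Lambda=\Theta(1)$. Define $p_j,c_j,G_j$, all zero for $j<0$, by
\[
\sum_jp_jt^j=e^{\Theta(t)-\Lambda},\qquad \sum_jc_jt^j=e^{\Lambda-\Theta(t)},\qquad G_j=\sum_{i\le j}c_i .
\]
Then $p_j=P(T=j)$ and $1-G_n=\sum_{j>n}c_j$.

\begin{prop}\label{sieve}
For every integer $n$, $\ 1-G_n\le C\,P(T>n)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We apply the conditioning argument of \cite{AT} to the visible cycles. Write $\pi_l=1-\theta_l+\pi_l^+$, where $\pi_l^+$ is a positive measure of mass $\theta_l$. Expand
\[
\exp\Bigl\{\sum_l\frac{t^l}l\pi_l^+-\Lambda\Bigr\}=\sum_j\nu_jt^j .
\]
Each $\nu_j$ is a positive measure of mass $p_j$. By \eqref{gf}, $\nu=\sum_j\nu_j$ and $\mu_n=\sum_jG_{n-j}\nu_j$. For any event $A$,
\[
\nu(A)-\mu_n(A)=\sum_j(1-G_{n-j})\nu_j(A)\le C\sum_jp_j\,P(T>n-j)=C\,P(T+T'>n).
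\]
This is \eqref{upper}. For $t\ge1$, Markov's inequality now gives
\begin{equation}\label{chern}
d_n\le C\,t^{-n}e^{2(\Theta(t)-\Lambda)}.
\end{equation}
Since $(t^l-1)/l$ increases with $l$, we have $\Theta(t)-\Lambda\le\tau t^b/b$. Taking $t^b=n/(2\tau)$ proves the first consequence when $n\ge2\tau$, and otherwise it is trivial. For the second,
\[
P(T+T'>n)\le2\sum_l\frac{\theta_l}l\min\Bigl(1,\frac ln\Bigr)\le4E\sum_{l=1}^L\frac1{n+l}\le4E\log(1+L/n).\qedhere
\]
\end{proof}

\subsection{Comparing two recurrences}\label{sec42}

Differentiating the generating functions gives
\begin{equation}\label{rec}
jp_j=\sum_{i<j}\theta_{j-i}\,p_i,\qquad jc_j=-\sum_{i<j}\theta_{j-i}\,c_i,\qquad jG_j=\sum_{i<j}(1-\theta_{j-i})G_i .
\end{equation}
In particular $G_j\ge0$ and $|c_j|\le e^{2\Lambda}p_j$. The factor $e^{2\Lambda}$ may be of order $b^2$. To remove it, we start the comparison of the first two recurrences at a later index. The function $\psi$ below solves an adjoint equation, as in Stein's method for compound Poisson laws \cite{BCL}.

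\begin{proof}[Proof of Proposition~\ref{sieve}]
The claim is trivial for $n<0$, and follows from $|c_j|\le e^{2\Lambda}p_j$ if $\Lambda\le2$. Otherwise put $\Lambda_M=\sum_{l>M}\theta_l/l$, and let $N\ge1$ be least with $\Lambda_N\le2$. Then $\Lambda_N>1$ and $\Lambda_{2N}>1-\log2>0.3$. If $n<2N$, then $P(T>n)\ge1-e^{-0.3}$ while $1-G_n\le1$. So assume $n\ge2N$.

\emph{Step 1: bounds at scale $N$.} For $s>0$,
\[
\Lambda-\Theta(e^{-s})\le2+\sum_{l\le N}\min(s,1/l)\le3+\log(1+Ns).
\]
Use $s=1/N$ in $\sum_iG_it^i=e^{\Lambda-\Theta(t)}/(1-t)$, together with \eqref{rec}. This gives
\begin{equation}\label{Gbar}
G_N\le\frac1N\sum_{i<N}G_i\le4e^4 .
\end{equation}
Give a path $j=j_0<j_1<\dots<j_h$, $h\ge0$, the weight $\prod_{i=1}^h\theta_{j_i-j_{i-1}}/j_i$. By iterated integration, the paths from $j\ge1$ with $h$ steps have total weight $j\int_0^1t^{j-1}(\Lambda-\Theta(t))^h\,dt/h!$. So for $j\ge N$ all paths from $j$ together have weight at most
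\[
j\int_0^\infty e^{-js}e^3(1+Ns)\,ds\le W:=2e^3 .
\]

\emph{Step 2: monotonicity.} Let $\psi(j)$ be the total weight of the paths from $j$ that end above $n$. Then
\begin{equation}\label{adj}
\psi(j)=1_{\{j>n\}}+\sum_{i>j}\theta_{i-j}\frac{\psi(i)}i .
\end{equation}
Let $N\le j\le j'$. Since $\theta_l$ is nonincreasing, comparing \eqref{adj} at $j$ and at $j'$ gives
\[
\psi(j)\le\psi(j')+\sum_{j<i\le j'}\theta_{i-j}\frac{\psi(i)}i .
\]
Iterating this inequality, we obtain
\begin{equation}\label{mono}
\psi(j)\le W\psi(j')\qquad(N\le j\le j').
\end{equation}

\emph{Step 3: the tail of $T$.} Apply the first recurrence in \eqref{rec} to each $p_j$ with $j>n$, repeatedly, until the index is at most $2N$. Then
\[
P(T>n)=\sum_{j>2N}\frac{\psi(j)}j\sum_{i\le2N}\theta_{j-i}\,p_i
\ge P(T\le2N)\,\Lambda_{2N}\,\frac{\psi(2N)}W ,
\]
by $\theta_{j-i}\ge\theta_j$ and \eqref{mono}. With probability at least $e^{-2}$ all $V_l$ with $l>N$ vanish. The rest of $T$ is independent of these and has mean at most $N$. So $P(T\le2N)\ge e^{-2}/2$, and
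\begin{equation}\label{psiT}
\psi(2N)\le C\,P(T>n).
\end{equation}

\emph{Step 4: the signed tail.} Treat the second recurrence in the same way, stopping at $N$. This gives
\[
|1-G_n|\le\sum_{j>N}\frac{\psi(j)}j\Bigl|\sum_{i=0}^N\theta_{j-i}\,c_i\Bigr| .
\]
Summing by parts, the inner sum is $\theta_{j-N}G_N-\sum_{i<N}P(L=j-i-1)G_i$. Hence, with $j_i=L+i+1$,
\begin{equation}\label{parts}
|1-G_n|\le G_N\psi(N)+\sum_{i=0}^{N-1}G_i\,E\Bigl[\frac{\psi(j_i)}{j_i};\ j_i>N\Bigr].
\end{equation}
If $L\le N$ and $j_i>N$, then $j_i\le2N$, and \eqref{mono} gives $\psi(j_i)/j_i\le W\psi(2N)/N$. If $L>N$, each of the $N$ integers $j'\in(L+N,L+2N]$ satisfies $j_i\le j'\le3j_i$ and $j'>2N$. Averaging \eqref{mono} over these $j'$ gives
\[
\frac{\psi(j_i)}{j_i}\le\frac{3W}N\sum_{l=1}^L\frac{\psi(2N+l)}{2N+l}.
\]
By \eqref{adj}, the last sum has expectation at most $\psi(2N)$. So each expectation in \eqref{parts} is at most $4W\psi(2N)/N$. Together with \eqref{Gbar} and \eqref{mono}, this gives $|1-G_n|\le20e^4W\psi(2N)$. Now use \eqref{psiT}.
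\end{proof}

\section{A Lower Bound for All Groups}\label{sec5}

Section~\ref{sec51} proves Theorem~\ref{thmB}. Section~\ref{sec52} constructs the groups of Theorem~\ref{thmD}.

\subsection{Missing cycles and polynomial approximation}\label{sec51}

A single event suffices for the lower bound: that no cycle has length in $(b/2,b]$. Let $w_l$ be the chance that an $l$-cycle of blocks produces such a cycle. Put
\[
\Omega(t)=\sum_{l=1}^b\frac{w_lt^l}l,\qquad e^{-\Omega(t)}=\sum_jh_jt^j,\qquad F(t)=\sum_{j\le n}h_jt^j .
\]

\begin{prop}\label{approx}
For real $t\ge1$, $\ |F(t)-e^{-\Omega(t)}|\le4\bar d_n\,t^{n+b}$.
\end{prop}

\begin{proof}
In \eqref{gf}, set $x_i=0$ for $i>b/2$ and $x_i=1$ otherwise. This shows that $\epsilon_j=\sum_{i\le j}h_i-e^{-\Omega(1)}$ satisfies $|\epsilon_j|\le d_j$. Since $h_j=\epsilon_j-\epsilon_{j-1}$, summation by parts gives
\begin{equation}\label{abel}
\Bigl|\sum_{n<j\le M}\alpha_jh_j\Bigr|\le2\bar d_n\,\alpha_M
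\end{equation}
for $M\le n+b$ and any nonnegative nondecreasing sequence $\alpha_j$.

Consider the polynomial $Q=tF'+t\Omega'F$. Since $jh_j+\sum_lw_lh_{j-l}=0$ for every $j$, comparison of coefficients gives
\[
-Q(t)=\sum_{n<j\le n+b}jh_jt^j+\sum_{l=1}^bw_lt^l\sum_{n<j\le n+b-l}h_jt^j .
\]
By \eqref{abel}, $|Q(t)|\le4\bar d_n(n+b)t^{n+b}$ for $t\ge1$. The difference $Y=F-e^{-\Omega}$ satisfies $(e^\Omega Y)'=e^\Omega Q/t$ and $|Y(1)|\le\bar d_n$. As $\Omega$ is increasing,
\[
|Y(t)|\le\bar d_n+\int_1^t|Q(s)|\,\frac{ds}s\le4\bar d_n\,t^{n+b}.\qedhere
\]
\end{proof}

The function $e^{-\Omega}$ falls off so quickly just beyond $r$ that a polynomial of degree $n$ cannot follow it. This forces $\bar d_n$ to be large.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The function $s\mapsto\sum_l\theta_le^{ls}$ is log-convex. It is at most $n/u$ at $s=0$ and equals $n$ at $s=\log r$. Integrating between these points,
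\begin{equation}\label{small}
\Theta(r)-\Lambda\le\frac{n\log r}{\log u}.
\end{equation}
Together with \eqref{chern} at $t=r$, applied to each $d_j$ with $j\ge n$, this gives the required upper bound on $\bar d_n$.

For the lower bound, note that $P(L/2<l\le L)\le w_l\le\theta_l$, and that $w_l=0$ for $l\le b/(2k)$. Since $r>1$, the terms with $l>L/2$ make up at least half of $\sum_{l\le L}r^l$. Hence $r\Omega'(r)\ge n/2$, and $J=\Omega(r)$ satisfies
\begin{equation}\label{J}
1\le u/2\le J\le\Theta(r)-\Lambda+1+\log(2\min(k,b)).
\end{equation}
Let $A$ be a large absolute constant, and put $s=AJ/n$. By Jensen's inequality,
\[
\Omega(re^{s})\ge J\exp\{s\,r\Omega'(r)/J\}\ge Je^{A/2}.
\]
Consider the subharmonic function $v(z)=\log|F(re^{sz})|$. Since $F$ has degree at most $n$ and $\sum_j|h_j|r^j\le e^J$,
\[
v(z)\le(1+3A)J\qquad(|z|\le3).
\]
Suppose that $4\bar d_nr^{n+b}e^{4AJ}\le\exp(-Je^{A/2})$. By Proposition~\ref{approx}, $F$ is then within $\exp(-Je^{A/2})$ of $e^{-\Omega}$ on $[r,re^{2s}]$. So $v(0)\ge-J-\log2$, while $v\le\log2-Je^{A/2}$ on $[1,2]$. Apply \eqref{two} to the disc $|z|<3$ slit along $[1,2]$, with $z_*=0$. It gives
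\[
-J-\log2\le\omega\,(\log2-Je^{A/2})+(1+3A)J,
\]
with $\omega>0$ absolute. Since $J\ge1$, this is false for large $A$. We conclude that
\[
\log(1/\bar d_n)\le(n+b)\log r+CJ .
\]
Now use \eqref{small} and \eqref{J}, noting that $1$ and $b\log r$ are both at most $n\log r/\log u$.
\end{proof}

\subsection{Groups tuned to one value of $n$}\label{sec52}

Let $b=2$. Then $d_n$ depends only on the law of $(\xi,\eta)=(a_1(\gamma),a_2(\gamma))$. A fixed block contributes $(\xi,\eta)$ to the cycle counts, and a $2$-cycle of blocks contributes $(0,\xi)$. This description defines $d_n$ for any law on $\bbn^2$. The value is unchanged if $(\xi,\eta)$ is multiplied by a positive integer. By coupling the attached pairs, it is continuous in the law for total variation. The same two statements hold for $\theta_2=P(\xi>0)$.

\begin{prop}\label{real}
Every finitely supported law on $\bbn^2$ is a total variation limit, as $s\to\infty$, of the laws of $6^{1-s}(a_1(\gamma),a_2(\gamma))$ for abelian permutation groups $\Gamma_s$.
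\end{prop}

\begin{proof}
Let $V=\mathbb F_3^s$ and $V'=\mathbb F_2^s$. Assign a pair $(\xi_\ell,\eta_\ell)$ to each one-dimensional subspace $\ell\subseteq V$, so that the empirical law of these pairs tends to the given law. Let $\Gamma_s=V\times V'$ act by translations on a disjoint union of orbits: one copy of $V\times V'$ and, for each $\ell$, $2^{s-1}\xi_\ell$ copies of $V/\ell$ and $\eta_\ell$ copies of $V/\ell\times V'$.

Suppose $\gamma=(v,v')$ with $v,v'\neq0$, an event of probability tending to one. Let $\ell$ be spanned by $v$. On the orbits attached to $\ell$, $\gamma$ has $6^{s-1}\xi_\ell$ fixed points and $6^{s-1}\eta_\ell$ two-cycles. All its other cycles have length $3$ or $6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Since $\theta_2r^2\le n$, it suffices by Proposition~\ref{real} to find a finitely supported law with $d_n<(\theta_2/n)^n$. Implied constants in this proof may depend on $n$.

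\emph{Step 1: a curve on which the error vanishes.} Mark each fixed block with probability $w_1$ and each $2$-cycle of blocks with probability $w_2$. By \eqref{gf}, the chance of no marks in the limit model minus that in $S_n$ is
\[
R(w_1,w_2)=\sum_{j>n}[t^j]\,e^{-w_1t-w_2t^2/2}.
\]
In terms of Hermite polynomials, $R(cv,v^2)=\sum_{j>n}\He_j(c)(-v)^j/j!$. The polynomial $\He_{n+1}$ has a simple positive zero $c_0$. Divide by $v^{n+1}$ and apply the implicit function theorem. This gives an analytic function $\chi(v)=c_0v+O(v^2)$, increasing near $0$, with $R(\chi(v),v^2)=0$.

For small $\epsilon>0$ let $\chi(v_0)=\epsilon$, so that $v_0=O(\epsilon)$. Consider the path that runs vertically from $(\epsilon,0)$ to $(\epsilon,v_0^2)$ and then follows $(\chi(v),v^2)$ up to $v=\sqrt\epsilon$. Both coordinates are nondecreasing, and $R=0$ on the second piece. Every monomial $w_1^iw_2^j$ of $R$ has $i+2j>n$, so $\partial R/\partial w_2=O(\epsilon^{n-1})$ on the first piece. Thus $R$ has total variation $O(\epsilon^{n+1})$ along the path.

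\emph{Step 2: the law.} Cut the path into $N$ pieces of equal length, with endpoints $w^{(0)},\dots,w^{(N)}$. Let $(\alpha_i,\beta_i)=w^{(i)}-w^{(i-1)}$; these increments are $O(1/N)$. For a large integer $M$, let $U_0,\dots,U_N$ be independent, with $U_i$ uniform on $\{1,\dots,M^{N+1-i}\}$. Put
\[
(\xi,\eta)=\begin{cases}
(U_i,U_0)&\text{with probability }\beta_i,\quad1\le i\le N,\\
(0,U_i)&\text{with probability }\alpha_i,\quad1\le i\le N,\\
(0,0)&\text{otherwise.}
\end{cases}
\]
Then $\theta_2=\sum_i\beta_i=\epsilon$. Say that a fixed block with $\xi>0$ has level $0$. A fixed block carrying $(0,U_i)$, or a $2$-cycle carrying $(U_i,U_0)$, has level $i$; either one contributes $(0,U_i)$. The other cycles contribute nothing.

\emph{Step 3: only the lowest level can be seen.} Let $Y$ record the lowest level present and the number of cycles at that level, with $Y=\infty$ if no level is present. If the lowest level is $i$, the second coordinate of the total has a summand uniform on $\{1,\dots,M^{N+1-i}\}$. Each cycle of higher level shifts this coordinate by at most $M^{N-i}$ and leaves the first coordinate alone. So deleting the higher levels changes the law of the total by $O(1/M)$ in total variation, in either model. After the deletion, the total has the same conditional law given $Y$ in the two models. Hence $d_n$ is at most $O(1/M)$ plus the distance between the two laws of $Y$.

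By Example~\ref{exfix} with $f-1=\epsilon(x-1)$, the two laws of the number of cycles of level $0$ differ by $O(\epsilon^{n+1})$. In either model, two cycles share a positive level with probability $O(1/N)$. The two probabilities that the levels $0,\dots,i$ are all absent differ by $R(w^{(i)})$, and $R(w^{(N)})=0$. Therefore
\[
d_n\le\sum_{i=1}^N\bigl|R(w^{(i)})-R(w^{(i-1)})\bigr|+O\Bigl(\epsilon^{n+1}+\frac1N+\frac1M\Bigr)
=O\Bigl(\epsilon^{n+1}+\frac1N+\frac1M\Bigr).
\]
This is less than $(\epsilon/n)^n$ if $\epsilon$ is small and then $N$ and $M$ are large.
\end{proof}

\section{The Exponential Constant}\label{sec6}

This section proves Theorem~\ref{thmC}. The error comes from configurations with about $u$ cycles of blocks, of lengths close to $b$. Each such length occurs on the order of $X/b$ times. When $X/b$ is large, the cancellation of Example~\ref{exfix} takes place at each length. When $X/b$ is small, the lengths are mostly distinct and it does not.

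Part (i) is quick. The blocks in $l$-cycles carrying the identity of $\Gamma$ consist of points in $l$-cycles. As there are only $kn$ points,
\[
d_n\ge P\Bigl(\sum_{i\le b}iA_i>kn\Bigr)\ge P\Bigl(\sum_{b/2<l\le b}Z_{l,1^k}>2u\Bigr).
\]
The last sum is Poisson with mean at least $1/(2|\Gamma|)$. So $d_n$ stays away from zero when $u$ is bounded. The converse is \eqref{DT}. From now on $u\to\infty$.

\subsection{The scale}\label{sec61}

Let $I$ be the set of integers in $(b/2,b]$, and put $S(t)=\sum_{l\in I}t^l/l$. For $l\in I$ we have $\pi_l=f(x_l)$ and $\theta_l=q$.

\begin{prop}\label{scale}
Let $t^b=X/\kappa$. Uniformly for $\kappa$ in a compact subset of $(0,\infty)$,
\[
b\log t\sim\log u,\qquad1-\frac1t\sim\frac Xn,\qquad tS'(t)\sim\frac n\kappa,\qquad S(t)\sim\frac u\kappa,\qquad\sum_{l\le b/2}\frac{t^l-1}l=o(u).
\]
In particular,
\begin{equation}\label{main}
t^{-n}e^{\kappa S(t)}=(e\kappa/X)^ue^{o(u)}.
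\end{equation}
Moreover $X/b\to\infty$ in case (iii) of Theorem~\ref{thmC}, and $X/b\to0$ in case (iv).
\end{prop}

\begin{proof}
We have $u-1\le X\le u\log u$, which gives the first estimate. The second follows, since $1-e^{-a}\sim1-e^{-a'}$ whenever $a\sim a'$. Summing a geometric series,
\[
tS'(t)=t^b\,\frac{1-t^{-\lceil b/2\rceil}}{1-1/t}\sim\frac n\kappa .
\]
For fixed $\epsilon>0$, the terms with $l\le(1-\epsilon)b$ contribute $o(n)$ to this sum. Hence $S(t)\sim tS'(t)/b$. The sum over $l\le b/2$ is at most $t^{b/2}=O(\sqrt{u\log u})$.

Finally, $X/b=u(1-u^{-1/b})$ is within a factor $2$ of $\min(u,\,nb^{-2}\log u)$. Here $\log u\le\log n$, and in case (iii) $\log u\ge\frac13\log n$ for large $n$.
\end{proof}

\subsection{Upper bounds}\label{sec62}

Take $\kappa=2q$ in Proposition~\ref{scale}. Then $2(\Theta(t)-\Lambda)\le\kappa S(t)+o(u)$. So \eqref{chern} and \eqref{main} give $\limsup\kappa_n\le2q$.

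Now assume case (iii), and fix $\kappa>\rho$. The polynomial $(f-1)^j$ has at most $kj+1$ coefficients, each of modulus at most $\rho^j$. So there is a constant $B$ with
\begin{equation}\label{gelfand}
\|(f-1)^j\|\le B\kappa^j\qquad(j\ge0).
\end{equation}
For $s>0$ it follows that
\[
\sum_{j\ge0}\|(f-1)^j\|\frac{s^j}{j!}\le(1+B\kappa s)e^{\kappa s}\le\exp\{\kappa s+\sqrt{B\kappa s}\}.
\]
Use this for the factors of $D(t)$ with $l\in I$, and $\|\pi_l-1\|\le2$ for the others. With $t^b=X/\kappa$,
\[
2d_n\le t^{-n}\sum_j\|D_j\|t^j\le t^{-n}\exp\Bigl\{\kappa S(t)+2\sum_{l\le b/2}\frac{t^l}l+\sum_{l\in I}\sqrt{B\kappa t^l/l}\Bigr\}.
\]
The first sum is $o(u)+O(\log b)=o(u)$. The second is
\[
O\Bigl(\frac{\sqrt{X/b}}{1-1/t}\Bigr)=O\bigl(u\sqrt{b/X}\bigr)=o(u).
\]
So $\limsup\kappa_n\le\kappa$ by \eqref{main}. Letting $\kappa$ decrease to $\rho$ gives the upper bound in (iii).

\subsection{Lower bounds}\label{sec63}

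We test $\nu-\mu_n$ against functions depending analytically on a parameter $z$. At $z=2$ the test function is unbounded, but there is no cancellation. The two-constants theorem then carries the estimate to values of $z$ where the test function is bounded.

Choose a point $z_0$ and a function $y(z)$ in one of two ways:
\begin{enumerate}
\item[(a)] $|z_0|<1$ and $y\equiv1$;
\item[(b)] in case (iv) only: $0<z_0<1$, and $y$ is affine with $y(z_0)=-z_0$ and $y(2)=1$.
\end{enumerate}
Put
\[
g(z)=y(z)\bigl(f(z)-1\bigr)-q\bigl(1-y(z)\bigr).
\]
We will show that
\begin{equation}\label{goal}
\liminf\kappa_n\ge|g(z_0)| .
\end{equation}
In (a) the supremum of the right side is $\rho$. In (b) the right side tends to $2q$ as $z_0\to1$. So \eqref{goal} completes the proof of Theorem~\ref{thmC}.

From here on set $x_i=1$ for $i\notin I$. Let $\varphi_z(0)=1$ and $\varphi_z(a)=y(z)z^a$ for $a\ge1$. Let $\call_z$ be the linear functional sending $\prod_{i\in I}x_i^{a_i}$ to $\prod_{i\in I}\varphi_z(a_i)$, and put
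\[
\Delta(z)=\call_z(\nu-\mu_n)=\sum_{j>n}\call_zD_j .
\]
For $B\ge1$, let $\|\cdot\|_B$ be the norm $\|\cdot\|$ taken after replacing each $x_i$, $i\in I$, by $Bx_i$. It is submultiplicative, so $\sum_j\|D_j\|_B<\infty$ for every $B$. Hence $\Delta$ is entire. For $z$ near $z_0$ we have $|\varphi_z|\le1$, and so $|\Delta(z)|\le2d_n$.

\begin{prop}\label{Delta}
Uniformly on compact sets free of zeros of $g$,
\[
|\Delta(z)|\le\bigl(e|g(z)|/X\bigr)^ue^{o(u)}.
\]
Also $g(2)>0$ and $\Delta(2)\ge\bigl(eg(2)/X\bigr)^ue^{-o(u)}$.
\end{prop}

\begin{proof}
Write $D=D^-D^+$, where $D^+$ collects the factors with $l\in I$. For a monomial $x^a$, the identity $\varphi_z(j)=yz^j+(1-y)1_{\{j=0\}}$ gives
\[
\call_z\bigl(x^aD^+(t)\bigr)=\prod_{i\in I}\Psi_{a_i}(t^i/i),\qquad
\Psi_j(s)=yz^je^{s(f(z)-1)}+1_{\{j=0\}}(1-y)e^{-qs}.
\]
Let $\Psi_j^*$ be the power series in $s$ whose coefficients are the absolute values of those of $\Psi_j$. Take $t^b=X/|g|$, where $g=g(z)$. We claim that, for a constant $B$ depending on the compact set,
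\begin{equation}\label{major}
\Psi_j^*(s)\le B^je^{(|g|+o(1))s}\qquad(j\ge0,\ s=t^i/i,\ i\in I).
\end{equation}
In (a), $\Psi_j^*(s)=|z|^je^{|g|s}$ exactly. In (b), $s=O(X/b)\to0$ uniformly in $i$. Then $\Psi_0^*(s)=1+|g|s+O(s^2)$, and $\Psi_j^*(s)\le2|y||z|^j\le B^j$ for $j\ge1$. This proves \eqref{major}.

Expanding $D^-$ into monomials, we obtain
\[
|\Delta(z)|\le t^{-n}\sum_j|\call_zD_j|\,t^j\le t^{-n}\exp\Bigl\{(|g|+o(1))S(t)+\sum_{l\le b/2}\|\pi_l-1\|_B\frac{t^l}l\Bigr\}.
\]
Here $\|\pi_l-1\|_B\le B^k+1$, and $\pi_l=1$ for $l\le b/(2k)$. By Proposition~\ref{scale},
\begin{equation}\label{nuis}
\sum_{b/(2k)<l\le b/2}\frac{t^l}l\le o(u)+1+\log(2\min(k,b))=o(u).
\end{equation}
The upper bound now follows from \eqref{main}.

The functional $\call_2$ is evaluation at $x_i=2$, $i\in I$. There every $\pi_l-1$ is nonnegative, and for $l\in I$ it equals $g_0=g(2)=f(2)-1>0$. Hence
\[
\Delta(2)\ge\sum_{j>n}[t^j]\,e^{g_0S(t)}.
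\]
Choose $t$ with $g_0tS'(t)=n+2\sqrt{nb}$. By Proposition~\ref{scale} and monotonicity, $t^b\sim X/g_0$. Let $Y=\sum_{l\in I}lN_l$, with independent $N_l\sim\poi(g_0t^l/l)$. Its mean is $n+2\sqrt{nb}$, and its variance is at most $2nb$ once $u\ge4$. By Chebyshev's inequality, $n<Y<n+4\sqrt{nb}$ with probability at least $1/2$. Therefore
\[
\Delta(2)\ge e^{g_0S(t)}E\bigl[t^{-Y};\,Y>n\bigr]\ge\tfrac12\,e^{g_0S(t)}\,t^{-n-4\sqrt{nb}}.
\]
Since $\sqrt{nb}\,\log t=O(\sqrt u\log u)=o(u)$, \eqref{main} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
We may assume $g(z_0)\ne0$. Take a disc centered at $0$ of radius greater than $2$, with no zero of $g$ on its boundary. Remove small disjoint closed discs around $z_0$ and around the zeros of $g$ in it. This leaves a domain $U$ containing $2$. Let $K$ be the boundary circle around $z_0$, chosen so small that $|\Delta|\le2d_n$ on it. The function
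\[
v_n(z)=\frac1u\log|\Delta(z)|-\log\frac{e|g(z)|}X
\]
is subharmonic near $\overline U$. By Proposition~\ref{Delta}, $v_n\le o(1)$ on $\overline U$ and $v_n(2)\ge-o(1)$. The domain does not depend on $n$, so \eqref{two} gives $\max_Kv_n\ge-o(1)$. Hence $\liminf\kappa_n\ge\min_K|g|$. Now shrink $K$ to $z_0$.
\end{proof}

\subsection{Large symmetric groups}\label{sec64}

The same proof handles $S_k^n\rtimes S_n$ with both parameters growing.

\begin{thm}\label{thmS}
Let $\Gamma=S_k$ with $k\to\infty$, and suppose $\log\min(k,b)=o(u)$. Then parts (ii)--(iv) of Theorem~\ref{thmC} hold with
\[
\rho=\max_{|z|=1}|e^{z-1}-1|,\qquad q=1-1/e .
\]
\end{thm}

\begin{proof}
The fixed point generating functions $f_k$ converge to $f(z)=e^{z-1}$, both locally uniformly and in the norm $\|\cdot\|$. So $q$ and $g$ may be replaced by their limits at the cost of $o(1)$ terms. The limit $g$ is entire with $g(2)>0$, so it has finitely many zeros in any disc. Apart from this, the size of $k$ entered in three places.

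First, \eqref{gelfand}. The spectral radius of $f-1$ in the algebra $\ell^1(\bbn)$ is $\rho$. So for $\kappa>\rho$ there is a $j_0$ with $\|(f-1)^{j_0}\|<\kappa^{j_0}$. The same inequality holds for $f_k$ when $k$ is large. Submultiplicativity then gives \eqref{gelfand} with $B$ independent of $k$.

Second, the bound on $\|\pi_l-1\|_B$. Let $N$ count the cycles of $\gamma$ with length in $(b/(2l),b/l]$. The reciprocals of these lengths sum to at most $1$. By Cauchy's formula, every factorial moment of $N$ is then at most $1$. So $\|\pi_l-1\|_B\le1+EB^N\le1+e^{B-1}$.

Third, \eqref{nuis}, which holds by hypothesis.
\end{proof}

\begin{note}
The hypothesis $\log\min(k,b)=o(u)$ holds for every $k$ as soon as $b=o(n/\log n)$.
\end{note}

\end{document}
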